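\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\def\d{{\rm d}}
\def\norm#1{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{frontmatter}

\title{Sharp extensive bounds for two-dimensional flow\\ with small-scale forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large the attractor dimension $D$ of the two-dimensional
Navier--Stokes equations can be in a periodic box of size $L$ when the force
acts at small scales. The best available estimate, due to Robinson and to
Tran, Shepherd and Cho, is $D\le CL\norm{\nabla U}_2/\nu$, where $U$ is the
Stokes flow driven by the force. We prove that, for all of $U$ or any part of
it, the shear can be replaced by the Reynolds stress. In particular,
$D\le C(L\norm U_\infty/\nu)^2$ for every force, however rapidly it
oscillates. This yields extensive bounds of optimal order, at every Reynolds
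number, for broad-band forces whose $H^{-1}$ norm is not controlled. For a
force of maximum amplitude $f_0$ acting at scales below $\ell_s$, with
$G_s=f_0\ell_s^3/\nu^2\le1$, it lowers the bound on $D$ from
$(L/\ell_s)^2G_s$ to $(L/\ell_s)^2G_s^2$. A force with five pairs of Fourier
modes attains the new bound, so the dimension can be proportional to the area
at an arbitrarily small forcing-scale Reynolds number. The upper bound is
obtained by subtracting from the velocity a field whose stream function is
carried by the flow as a passive scalar.
\end{abstract}

\begin{keyword}
Global attractor \sep Navier--Stokes equations \sep Extensivity \sep
Reynolds stress \sep Characteristic lengths
\end{keyword}

\end{frontmatter}

\section{Introduction}

A dissipative system is called extensive when the dimension $D$ of its
attractor is proportional to its volume \cite{Cross93,Hohenberg89}. For a
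planar system of size $L$ this means $D\sim(L/\xi)^2$, with a dimension
correlation length $\xi$ that is independent of $L$. In a fluid, $\xi$ is
usually estimated by comparing shear with viscosity. A rate of shear $S$ can
amplify only disturbances larger than $\ell=(\nu/S)^{1/2}$, and so one expects
$\xi\sim\ell$. Tran, Shepherd and Cho \cite{Tran04} proved the corresponding
upper bound for the two-dimensional Navier--Stokes equations, with $S$ the root
mean square shear of the Stokes flow $U=(-\nu\Delta)^{-1}f$ driven by the force
$f$. They proposed identifying $\xi$ with $\ell$. The same bound was found
independently by Robinson \cite{Robinson03}.

A heuristic argument suggests that this count can be much too large. Shear
that changes sign over distances far below $\ell$ should not amplify anything
directly. It should influence larger scales only through its Reynolds stress,
which is of order $|U|^2$. Balancing this against the viscous stress gives a
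large-scale shear $|U|^2/\nu$, and hence the length $\nu/|U|$ in place of
$\ell$. The argument assumes that scales are separated and that the
small-scale flow resembles $U$. Neither is known on the attractor, where strong
currents may sweep the fluid through the forcing pattern.

The rigorous estimates so far have all required at least the $H^{-1}$ norm of
$f$, that is, the shear of $U$. The bound of Constantin, Foias and Temam
\cite{Constantin88} uses the $L^2$ norm of $f$. It is sharp up to a logarithm
by the work of Liu \cite{Liu93}; see \cite{Kostianko25} for a different
construction and \cite{IlyinZelik25} for explicit constants. Ilyin, Patni and
Zelik \cite{IPZ16} treat the damped equations with $f\in H^s$, $-1\le s\le1$.
The recent study of forcing regularity by Mukherjee, Gibbon and Vincenzi
\cite{MGV25} gives Reynolds-number bounds on $D$ for $s\ge0$, and quotes
\cite{Robinson03,Tran04} for forcing at small scales.

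Here we prove the bound suggested by the Reynolds stress, with no assumption on
the spectrum or strength of the force. Section~2 derives an estimate that
contains the one in \cite{Robinson03,Tran04} and implies
$D\le C(L\norm U_\infty/\nu)^2$. Section~3 constructs forces for which the new
estimate has the exact order of $D$, while the earlier one is too large by an
arbitrary factor. Section~4 expresses the results in terms of length scales and
determines the order of the largest dimension compatible with a given box size,
viscosity, forcing amplitude and forcing scale.

\section{Attractor-dimension estimates from the Stokes flow}

We consider
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \dv u=0,
\end{equation}
on the torus $\Omega$ of side $2\pi L$. The phase space $H$ consists of the
square-integrable divergence-free fields of zero mean, and $f\in H$ is steady.
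Let $D$ be the fractal dimension of the global attractor $\mathcal A$; all our
bounds also hold for the Hausdorff dimension. We write $\norm\cdot_q$ for the
norm of $L^q(\Omega)$, $v^\perp=(-v_2,v_1)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. The letters $c$ and $C$ denote positive
absolute constants. In terms of $U=(-\nu\Delta)^{-1}f$ and
$G=L^2\norm f_2/\nu^2$, the estimates of \cite{Constantin88} (for $G\ge1$) and
of \cite{Robinson03,Tran04} are
\begin{align}
D&\le CG^{2/3}(1+\ln G)^{1/3},\label{CFT}\\
D&\le CL\norm{\nabla U}_2/\nu.\label{TSC}
\end{align}

We shall measure velocities in the Lorentz norm
\[
\norm V_{4,1}=\int_0^\infty\big|\{x\in\Omega:|V(x)|>a\}\big|^{1/4}\,\d a,
\]
which is slightly stronger than the $L^4$ norm. Let
$|V|_q=|\Omega|^{-1/q}\norm V_q$ be the $q$th mean amplitude. Chebyshev's
inequality gives $\norm V_{4,1}\le\frac q{q-4}|\Omega|^{1/4}|V|_q$ for $q>4$,
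the factor being $1$ for $q=\infty$.

\medskip\noindent{\bf Theorem 1.} {\it For every decomposition $U=U_1+U_2$ into
periodic vector fields,
\begin{equation}\label{main}
D\le CL\left(\frac{\norm{\nabla U_1}_2}{\nu}
+\frac{\norm{U_2}_{4,1}^2}{\nu^2}\right).
\end{equation}
In particular, with $C_q$ depending only on $q$,
\begin{equation}\label{mainq}
D\le C_q\left(\frac{L\,|U|_q}{\nu}\right)^2,\qquad 4<q\le\infty.
\end{equation}
If the right-hand side of \eqref{main} is less than one, $\mathcal A$ is a
single point.}
\medskip

The choice $U_2=0$ gives \eqref{TSC}, and $U_1=0$ gives \eqref{mainq}. For the
proof we set $\nu=1$, by rescaling velocity and time, and put
$E=\norm{\nabla U_1}_2+\norm{U_2}_{4,1}^2$. The central claim is that on every
cylinder $Q=(0,T)\times\Omega$ each solution of \eqref{NS} can be written as a
sum $u=w+z$ of divergence-free fields with
\begin{equation}\label{split}
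\norm{\nabla w}_{L^2(Q)}^2+\norm z_{L^4(Q)}^4
\le C\left(\norm{u(0)}_2^2+TE^2\right).
\end{equation}
We first explain why this suffices, and then construct $z$.

\medskip\noindent{\it The trace estimate.}
Let $v_1,\dots,v_N\in H\cap H^1$ be orthonormal in $H$, and put
$\rho=\sum|v_i|^2$ and $K=\sum\norm{\nabla v_i}_2^2$. The trace on their span of
the linearization of \eqref{NS} about $u$ is
\[
{\rm Tr}=-K-\sum_i\int_\Omega(v_i\cdot\nabla u)\cdot v_i\,\d x.
\]
Let $\Sigma(N)$ be the upper limit, as $T\to\infty$, of the largest average of
this trace over $(0,T)$, taken over solutions on $\mathcal A$ and
time-dependent orthonormal families. We use two standard results. First,
$\Sigma(N)<0$ implies $D\le N$ (see \cite{ChepyzhovIlyin04} and
\cite[Section~3]{IKZ22}). Second, the Lieb--Thirring inequality gives
$\norm\rho_2^2\le CK$ \cite[Appendix]{Temam97}. Since $\int\rho=N$, it follows
that $K\ge cN^2/L^2$.

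Insert $u=w+z$ and integrate by parts in the term containing $z$. Then
\begin{align}
{\rm Tr}&\le-K+\norm{\nabla w}_2\norm\rho_2
+\norm z_4\norm\rho_2^{1/2}K^{1/2}\nonumber\\
&\le-K+C\norm{\nabla w}_2K^{1/2}+C\norm z_4K^{3/4}\nonumber\\
&\le-cN^2/L^2+C\left(\norm{\nabla w}_2^2+\norm z_4^4\right).\label{trace}
\end{align}
Because $\mathcal A$ is bounded, \eqref{split} gives
$\Sigma(N)\le-c(N^2-N_*^2)/L^2$ with $N_*=CLE$. If $N_*\ge1$, then
$D\le N_*+1\le2N_*$. If $N_*<1$, apply \eqref{trace} with $N=1$ to the
normalized difference of two solutions on $\mathcal A$. That difference decays
exponentially, uniformly on $\mathcal A$, so the invariant set $\mathcal A$ is a
point. Thus \eqref{split} implies Theorem~1.

It is enough to prove \eqref{split} for smooth $u(0)$, $U_1$ and $U_2$. Indeed,
mollifying these data increases neither $E$ nor $\norm{u(0)}_2$, the
corresponding solutions converge to $u$ in $L^2(Q)$, and \eqref{split} passes to
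weak limits of $w$ and $z$. We also assume $U_2\ne0$, since otherwise $z=0$
will do.

\medskip\noindent{\it A transported stream function.}
Put $F=U_2^\perp$. Up to a gradient, $f=-\Delta U_1+\nabla^\perp\dv F$. Suppose
that smooth scalars $\theta$ and $\beta$ satisfy
\begin{equation}\label{theta}
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=\dv F-\beta,\qquad\theta(0)=0,
\end{equation}
and define $z=\nabla^\perp\theta$ and $w=u-z$. Since $z\cdot\nabla\theta=0$, the
drift $u$ in \eqref{theta} may be replaced by $w$. Since $\dv w=0$,
\[
\nabla^\perp(w\cdot\nabla\theta)=w\cdot\nabla z-z\cdot\nabla w.
\]
Apply $\nabla^\perp$ to \eqref{theta} and subtract the result from \eqref{NS}.
The sweeping term $w\cdot\nabla z$ cancels, leaving
\[
\partial_tw+(w+2z)\cdot\nabla w+z\cdot\nabla z+\nabla p'
=\Delta w-\Delta U_1+\nabla^\perp\beta.
\]
Taking the scalar product with $w$, we find
\[
\tfrac12\frac{\d}{\d t}\norm w_2^2+\norm{\nabla w}_2^2
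\le\norm{\nabla w}_2\left(\norm z_4^2+\norm{\nabla U_1}_2+\norm\beta_2\right).
\]
Therefore
\begin{equation}\label{energy}
\norm{\nabla w}_{L^2(Q)}^2\le\norm{u(0)}_2^2
+3\left(\norm z_{L^4(Q)}^4+T\norm{\nabla U_1}_2^2+\norm\beta_{L^2(Q)}^2\right).
\end{equation}
It remains to choose $\beta$ and to bound $z$.

\medskip\noindent{\it Keeping the stream function small.}
We show that for every $\delta>0$ there is a smooth solution $(\theta,\beta)$ of
\eqref{theta} with
\begin{equation}\label{clamp}
|\theta|\le2\delta,\qquad
\norm\beta_{L^2(Q)}\le T^{1/2}\Gamma^2/\delta,
\end{equation}
where $\Gamma$ is a number satisfying
$\norm F_4\le\Gamma\le10\norm F_{4,1}$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. With $a_j=2^j|\Omega|^{-1/4}\norm F_{4,1}$, set
\[
F_0=\chi(|F|/a_0)F,\qquad
F_j=\big[\chi(|F|/a_j)-\chi(|F|/a_{j-1})\big]F\quad(j\ge1).
\]
These fields are smooth and sum to $F$. Only finitely many are nonzero, and we
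discard the others. Put
\[
\gamma_j=\left(\norm{F_j}_\infty\norm{F_j}_2\right)^{1/2},\qquad
\Gamma=\sum_j\gamma_j.
\]
Since $\norm{F_j}_4\le\gamma_j$, we have $\norm F_4\le\Gamma$. Also
$\gamma_0\le2\norm F_{4,1}$, and for $j\ge1$
\[
\gamma_j\le2a_j\big|\{|F|>a_{j-1}\}\big|^{1/4}
\le8\int_{a_{j-1}/2}^{a_{j-1}}\big|\{|F|>a\}\big|^{1/4}\,\d a.
\]
Hence $\Gamma\le10\norm F_{4,1}$.

Now define $\delta_j=\delta\gamma_j/\Gamma$,
$\mu_j=\norm{F_j}_\infty^2/\delta_j$ and $b_j(y)=\mu_j\tan(y/\delta_j)$, and
solve
\begin{equation}\label{thetaj}
\partial_t\theta_j+u\cdot\nabla\theta_j-\Delta\theta_j+b_j(\theta_j)=\dv F_j,
\qquad\theta_j(0)=0.
\end{equation}
The maximum principle gives $|b_j(\theta_j)|\le\norm{\dv F_j}_\infty$. So
$\theta_j$ stays in a compact subinterval of $(-\pi\delta_j/2,\pi\delta_j/2)$,
and is global and smooth. Let $B_j\ge0$ be the primitive of $b_j$ vanishing at
zero, and note that $b_j'=(\mu_j^2+b_j^2)/\norm{F_j}_\infty^2$. Multiplying
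\eqref{thetaj} by $b_j(\theta_j)$ gives
\begin{align*}
\frac{\d}{\d t}\int_\Omega B_j(\theta_j)+\norm{b_j(\theta_j)}_2^2
&=-\int_\Omega b_j'(\theta_j)\left(|\nabla\theta_j|^2
+F_j\cdot\nabla\theta_j\right)\\
&\le\frac14\int_\Omega b_j'(\theta_j)|F_j|^2
\le\frac14\norm{b_j(\theta_j)}_2^2+\frac{\gamma_j^4}{4\delta_j^2}.
\end{align*}
Thus
$\norm{b_j(\theta_j)}_{L^2(Q)}\le T^{1/2}\gamma_j^2/\delta_j
=T^{1/2}\gamma_j\Gamma/\delta$. The sums $\theta=\sum\theta_j$ and
$\beta=\sum b_j(\theta_j)$ satisfy \eqref{theta} and \eqref{clamp}.

\medskip\noindent{\it The gradient of the stream function.}
We next prove that
\begin{equation}\label{grad}
\norm{\nabla\theta}_{L^4(Q)}^4\le C\left(T\norm F_4^4
+\delta^2\norm\beta_{L^2(Q)}^2+\delta^4\norm{\nabla w}_{L^2(Q)}^2\right).
\end{equation}
The drift enters this bound only through its gradient, and with a small
coefficient.

Let $P_s=e^{s\Delta}$, $g(t,x,s)=\Delta P_s\theta(t,x)$ and
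$\Psi_s=\Delta P_s\dv F$. We use the Littlewood--Paley inequality
\cite[Chapter~I]{Stein93}: if $\zeta$ is a Schwartz function with zero integral
and $\zeta_s(x)=s^{-1}\zeta(s^{-1/2}x)$, then
\[
\Big\|\Big(\int_0^\infty|\zeta_s*v|^2\,\frac{\d s}s\Big)^{1/2}\Big\|_q
\le C_{\zeta,q}\norm v_q,\qquad1<q<\infty.
\]
It holds on the torus as on the plane, and by scaling the constant is
independent of $L$. We apply it with $q=4$ to $F$. We also apply it with $q=4/3$
to the test field $Y$ in the identity
$\int_\Omega\nabla\theta\cdot Y=2\int_0^\infty\!\int_\Omega g\,\dv P_sY\,\d x\,\d s$.
This gives
\begin{equation}\label{LP}
\Big\|\int_0^\infty s^2|\Psi_s|^2\,\d s\Big\|_2\le C\norm F_4^2,\qquad
\norm{\nabla\theta}_4^2\le C\Big\|\int_0^\infty|g|^2\,\d s\Big\|_2.
\end{equation}

Apply $\Delta P_s$ to \eqref{theta}, written with drift $w$. Since
$\Delta g=\partial_sg$, the result is a first-order equation,
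\begin{equation}\label{transport}
(\partial_t+w\cdot\nabla-\partial_s)g=\Psi_s+\mathcal R_s.
\end{equation}
If $\Phi_s$ is the kernel of $\Delta P_s$ on $\mathbb R^2$, the remainder is
\[
\mathcal R_s(x)=\int_{\mathbb R^2}\nabla\Phi_s(y)\cdot
\big(w(x)-w(x-y)\big)\,\theta(x-y)\,\d y-\Phi_s*\beta(x).
\]
Both $s|\Phi_s(y)|$ and $s|y||\nabla\Phi_s(y)|$ are dominated by a radially
decreasing function whose integral is at most $C$. Also
$|w(x)-w(x-y)|\le|y|\int_0^1|\nabla w(x-\sigma y)|\,\d\sigma$. With $M$ the
Hardy--Littlewood maximal operator in $x$, we obtain
\begin{equation}\label{remainder}
|g|\le\frac{C\delta}s,\qquad|\mathcal R_s|\le\frac{Ch}s,\qquad
h:=\delta M(\nabla w)+M\beta.
\end{equation}

Fix $(t,x)\in Q$. Let $X_\tau$ be the position at time $t-\tau$ of the particle
of the flow $w$ that reaches $x$ at time $t$. For $v\ge0$ on $Q$, extended by
zero to other times, define
\[
v^-(t,x)=\sup_{r>0}\frac1r\int_0^rv(t-\tau,X_\tau)\,\d\tau,
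\]
and define $v^+$ in the same way along the forward trajectory. The flow
preserves area. So the one-dimensional maximal theorem, applied on each
trajectory, shows that $v\mapsto v^\pm$ is bounded on $L^q(Q)$ for $q>1$, with a
constant independent of $w$.

Integrate \eqref{transport} along the characteristic
$(t-\tau,X_\tau,s+\tau)$ for $0\le\tau\le\min(\tau_0,t)$, where $\tau_0>0$ is
arbitrary. The endpoint value of $g$ vanishes if $t\le\tau_0$, and is at most
$C\delta/(s+\tau_0)$ otherwise. The weight $(s+\tau)^{-1}$ in the remainder is
decreasing in $\tau$, so its integral against $h$ is controlled by $h^-$. Hence
\[
|g(t,x,s)|\le\frac{C\delta}{s+\tau_0}
+Ch^-(t,x)\ln\Big(1+\frac{\tau_0}s\Big)+A(t,x,s),
\]
where $A=\int_0^t|\Psi_{s+\tau}(X_\tau)|\,\d\tau$. The squares of the first two
terms have integrals over $s>0$ equal to $C\delta^2/\tau_0$ and
$C(h^-)^2\tau_0$. Take $\tau_0=\delta/h^-(t,x)$, or let $\tau_0\to\infty$ if
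$h^-=0$. Then
\begin{equation}\label{pointwise}
\int_0^\infty|g|^2\,\d s\le C\delta h^-+C\int_0^\infty A^2\,\d s.
\end{equation}

For the last term, the Schwarz inequality gives
\[
A^2\le4s^{-1/4}\int_0^t(s+\tau)^{5/4}|\Psi_{s+\tau}(X_\tau)|^2\,\d\tau.
\]
Multiply by $\varphi\ge0$ in $L^2(Q)$ and integrate over $t$, $x$ and $s$. At
fixed $\tau$, change to the variables $(t',y,r)=(t-\tau,X_\tau,s+\tau)$; the
Jacobian is one. Writing $X'_\tau$ for the forward trajectory from $(t',y)$, we
find
\[
\int_Q\varphi\int_0^\infty A^2\,\d s
\le4\int_Q\int_0^\infty r^{5/4}|\Psi_r(y)|^2
\int_0^r\frac{\varphi(t'+\tau,X'_\tau)}{(r-\tau)^{1/4}}\,\d\tau\,\d r\,\d y\,\d t'.
\]
By H\"older's inequality with exponents $3$ and $3/2$, the innermost integral is
at most $Cr^{3/4}\varphi^\sharp(t',y)$, where
$\varphi^\sharp=[(\varphi^{3/2})^+]^{2/3}$. The maximal theorem in $L^{4/3}$
gives $\norm{\varphi^\sharp}_{L^2(Q)}\le C\norm\varphi_{L^2(Q)}$. The powers of
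$r$ combine to $r^2$, so the first inequality in \eqref{LP} and duality yield
\begin{equation}\label{Abound}
\Big\|\int_0^\infty A^2\,\d s\Big\|_{L^2(Q)}\le CT^{1/2}\norm F_4^2.
\end{equation}
Finally,
$\norm{h^-}_{L^2(Q)}\le C(\delta\norm{\nabla w}_{L^2(Q)}+\norm\beta_{L^2(Q)})$.
Together with \eqref{pointwise}, \eqref{Abound} and the second inequality in
\eqref{LP}, this proves \eqref{grad}.

\medskip\noindent{\it Closing the estimates.}
By \eqref{clamp} and \eqref{grad},
\[
\norm z_{L^4(Q)}^4\le C_1\left(T\Gamma^4+\delta^4\norm{\nabla w}_{L^2(Q)}^2\right),
\]
where $C_1$ is absolute and independent of $\delta$. Fix $\delta$ by
$3C_1\delta^4=1/2$ and substitute in \eqref{energy}. The term containing
$\nabla w$ is finite and is absorbed on the left. Since
$\Gamma\le10\norm{U_2}_{4,1}$, we obtain \eqref{split}. This completes the proof
of Theorem~1.

\medskip\noindent{\bf Remark 1.}
Theorem~1 applies to broad-band forcing at any Reynolds number. For
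$0<\sigma\le1$ let $[U]_\sigma=\sup|U(x)-U(y)|/|x-y|^\sigma$, and take for $U_1$
the mollification of $U$ at scale $r$. Then
$\norm{\nabla U_1}_2\le CLr^{\sigma-1}[U]_\sigma$ and
$\norm{U_2}_\infty\le r^\sigma[U]_\sigma$. The choice
$r^{1+\sigma}=\nu/[U]_\sigma$ gives the extensive bound
\begin{equation}\label{holder}
D\le CL^2\left([U]_\sigma/\nu\right)^{2/(1+\sigma)}.
\end{equation}
For example, let $0<\sigma<1$ and
\[
U=U_0\sum_{j=0}^J2^{-\sigma j}\big(\sin(2^jx_2/L),\,\sin(2^jx_1/L)\big).
\]
Both \eqref{CFT} and \eqref{TSC} diverge as the cutoff $J$ increases. In
contrast, \eqref{holder} gives $D\le C_\sigma(LU_0/\nu)^{2/(1+\sigma)}$ for all
$J$. Extensive bounds therefore do not require a bound on the energy injection
$\nu\norm{\nabla U}_2^2$ of the Stokes flow.

\medskip\noindent{\bf Remark 2.}
Subtracting a linear response is the standard way to handle rough forces
\cite{DaPrato02,Brzezniak06}, and splittings that depend on the solution appear
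in \cite{HairerRosati23,HairerZhao24}. If one subtracts $U$ itself, the energy
equation contains $\int(w\cdot\nabla U)\cdot w$. Its bound
$\norm U_\infty\norm w_2\norm{\nabla w}_2$ is absorbed by viscosity only when
$L\norm U_\infty/\nu$ is small. Equation \eqref{theta} removes this term, which
is what allows an estimate proportional to the area. The proof of \eqref{grad}
borrows the commutator of DiPerna and Lions \cite{DiPerna89}, Hedberg's
pointwise choice of a cutoff \cite{Hedberg72}, and the use of maximal functions
and trajectories to preserve Galilean invariance, as in Vasseur
\cite{Vasseur10}.

\section{Lower bounds from the Reynolds stress}

The lower bounds of Babin and Vishik \cite{Babin83} and Liu \cite{Liu93} count
the unstable modes of a directly forced Kolmogorov flow. We use the same
instability, but sustain the Kolmogorov flow by the Reynolds stress of two
short waves. Large-scale effects of such stresses are familiar from
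\cite{Frisch87}, and generating one mode from two others is the basic device of
\cite{Agrachev05}.

\medskip\noindent{\bf Theorem 2.} {\it There are absolute constants $k_0,n_0\ge1$
and, for each integer $k\ge k_0$, a $2\pi$-periodic divergence-free field $f_k$
with the following properties. It has at most five pairs of Fourier modes, all
with wavenumbers in $[k,4k]$, and $\norm{f_k}_\infty\le Ck^2$. If $n\ge n_0$ is
an integer and $\kappa=n/L$, the force $f(x)=\nu^2\kappa^3f_k(\kappa x)$
satisfies
\begin{equation}\label{two}
\frac{L\norm U_\infty}\nu\le Cn,\qquad cn^2\le D\le Cn^2,
\end{equation}
with constants independent of $k$ and $n$.}
\medskip

By scaling we may take $\nu=\kappa=1$, so that the box has side $2\pi n$. We use
the following classical result \cite{Meshalkin61,Iudovich65}. For sufficiently
large $R$, the linearization about $V=(R\sin x_2,0)$ has an eigenvalue
$\lambda_0>0$ whose eigenfunction is $e^{ix_1/2}$ times a $2\pi$-periodic field
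depending on $x_2$. Fix one such $R$.

\medskip\noindent{\it The steady state.}
Put $\phi=k(x_1+x_2)$, $\phi'=\phi+x_2$ and
\[
\psi_k=a(\cos\phi-\cos\phi'),\qquad a^2=\frac{2R}{k(2k+1)}.
\]
The field $Z_k=\nabla^\perp\psi_k$ has Fourier coefficients bounded uniformly in
$k$. Let $\bar u_k=V+Z_k$, whose stream function is $\psi=R\cos x_2+\psi_k$. It
is a steady solution for the force
\[
f_k=\nabla^\perp\Delta^{-1}g_k,\qquad
g_k=\nabla^\perp\psi\cdot\nabla\Delta\psi-\Delta^2\psi.
\]
The squared wavenumbers of the two short waves differ by $2k+1$, and the cross
product of their wavevectors is $k$. Hence
\[
\nabla^\perp\psi_k\cdot\nabla\Delta\psi_k
=a^2k(2k+1)\sin\phi\sin\phi'=R\cos x_2-R\cos(\phi+\phi').
\]
The first term cancels $-\Delta^2(R\cos x_2)$, so $g_k$ has no large-scale
component. Its remaining wavevectors are $\pm(2k,2k+1)$ and $\pm(k,k+j)$ with
$j=-1,0,1,2$. The coefficients of $\Delta^2\psi_k$ are of order $k^3$, and all
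other contributions are $O(k^2)$. Thus $\norm{f_k}_\infty\le Ck^2$ and
$\norm U_\infty\le C$. The upper bound on $D$ in \eqref{two} now follows from
\eqref{mainq}.

\medskip\noindent{\it Its unstable modes.}
We look for eigenfunctions $e^{i\eta\cdot x}v(x)$ of the linearization about
$\bar u_k$, with $v$ of period $2\pi$ and $|\eta-\eta_0|\le1/4$, where
$\eta_0=(1/2,0)$. For ${\rm Re}\,\lambda>0$ the eigenvalue equation is
$v=\mathcal T_k(\lambda,\eta)v$, with
\[
\mathcal T_k(\lambda,\eta)v=-(\lambda-\Delta_\eta)^{-1}\mathbb P_\eta\dv_\eta
(\bar u_k\otimes v+v\otimes\bar u_k).
\]
Here $\mathbb P$ is the Leray projection, and the subscript means that $\nabla$
is replaced by $\nabla+i\eta$. Define $\mathcal T_\infty$ in the same way with
$V$ in place of $\bar u_k$.

We have $|m+\eta|\ge1/4$ for $m\in\mathbb Z^2$. Therefore the multiplier
$(\lambda-\Delta_\eta)^{-1}\mathbb P_\eta\dv_\eta$ maps $H^s$ to $H^{s+1}$, is
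analytic in $\lambda$, and is jointly norm continuous in $(\lambda,\eta)$. In
particular $\mathcal T_k$ and $\mathcal T_\infty$ are compact on $H^{1/2}$.
Multiplication by $e^{im'\cdot x}$ has norm
\[
\sup_m\big[(1+|m|^2)(1+|m+m'|^2)\big]^{-1/4}\le(2/|m'|)^{1/2}
\]
from $H^{1/2}$ to $H^{-1/2}$. It follows that, as operators on $H^{1/2}$,
\begin{equation}\label{close}
\norm{\mathcal T_k(\lambda,\eta)-\mathcal T_\infty(\lambda,\eta)}\le Ck^{-1/2},
\end{equation}
uniformly in $\eta$ and for $\lambda$ near $\lambda_0$.

The operator $I-\mathcal T_\infty(\lambda,\eta_0)$ is singular at $\lambda_0$
and invertible for large real $\lambda$. By the analytic Fredholm theorem, it is
invertible on the boundary of some small closed disc
$\mathcal D\subset\{{\rm Re}\,\lambda>0\}$ centred at $\lambda_0$.

We claim that there are $k_0$ and $0<\varepsilon\le1/4$ such that
$I-\mathcal T_k(\lambda,\eta)$ is singular for some $\lambda\in\mathcal D$
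whenever $k\ge k_0$ and $|\eta-\eta_0|\le\varepsilon$. Otherwise it would be
invertible throughout $\mathcal D$ along a sequence with $k\to\infty$ and
$\eta\to\eta_0$. By \eqref{close} and continuity, the inverses would be
uniformly bounded on $\partial\mathcal D$. By the maximum principle they would
be uniformly bounded at $\lambda_0$. The norm limit
$I-\mathcal T_\infty(\lambda_0,\eta_0)$ would then be invertible, a
contradiction.

By compactness, each such singular operator has a kernel. This gives an
unstable eigenfunction, which is divergence-free because of $\mathbb P_\eta$.
It belongs to the box of side $2\pi n$ when $\eta\in n^{-1}\mathbb Z^2$. For
$n\ge n_0$ there are at least $cn^2$ such $\eta$ within distance $\varepsilon$
of $\eta_0$. They are distinct and nonzero modulo $\mathbb Z^2$, so the
eigenfunctions are orthogonal and have zero mean. The unstable manifold of
$\bar u_k$ lies in $\mathcal A$, and its dimension is the number of eigenvalues
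with positive real part, counted with multiplicity \cite{Babin83,Temam97}. Hence
$D\ge cn^2$, which proves Theorem~2.

\medskip\noindent{\bf Remark 3.}
For these forces, with $k$ large, the right-hand side of \eqref{TSC} is of order
$kn^2$, and $G^{2/3}$ is of order $k^{4/3}n^2$. The true dimension is of order
$n^2$, as given by \eqref{mainq}. Taking $k=k_0$ shows that \eqref{holder} is
also of optimal order for every $\sigma$, since then
$[U]_\sigma\le C\nu\kappa^{1+\sigma}$.

\medskip\noindent{\bf Remark 4.}
Hold $\nu$, $\kappa$ and $k$ fixed, and enlarge the box through multiples of the
period. The force is then fixed, and \eqref{two} bounds $D$ above and below by
multiples of the area. The Reynolds number at the forcing scale,
$\norm U_\infty/(\nu\kappa k)$, is at most $C/k$. So there is no positive value
of this Reynolds number below which extensivity is ruled out.

\section{Characteristic length scales}

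We now prescribe four parameters: $L$, $\nu$, an amplitude $f_0$ and a forcing
scale $\ell_s\le L$. Let $D_{\max}$ be the supremum of $D$ over all $f\in H$
that satisfy $\norm f_\infty\le f_0$ and have no Fourier modes with wavenumber
below $1/\ell_s$. The Grashof number at the forcing scale and the dissipation
length of \cite{Tran04} are
\[
G_s=\frac{f_0\ell_s^3}{\nu^2},\qquad
\ell=\Big(\frac{\nu^2}{f_0\ell_s}\Big)^{1/2}=\ell_sG_s^{-1/2}.
\]
Estimate \eqref{TSC} reads $D_{\max}\le C(L/\ell)^2=C(L/\ell_s)^2G_s$. The exact
order is as follows.

\medskip\noindent{\bf Theorem 3.} {\it Let
$\Lambda=(L/\ell_s)^2\min(G_s^2,G_s^{2/3})$. There are absolute constants
$c_0,C_0>0$ such that $D_{\max}=0$ if $\Lambda\le c_0$, and
\begin{equation}\label{law}
c\Lambda\le D_{\max}\le C\Lambda\qquad\text{if }\Lambda\ge C_0.
\end{equation}}

For the forces in question, $\nu U$ is obtained from $f$ by the Fourier
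multiplier $(1-\chi(2\ell_s|m|))|m|^{-2}$, where $m$ is the wavevector. Its
dyadic pieces have kernels of $L^1$ norm at most $C4^{-j}\ell_s^2$, $j\ge0$.
Hence $\norm U_\infty\le Cf_0\ell_s^2/\nu$, and Theorem~1 gives
\begin{equation}\label{small}
D_{\max}\le C(L/\ell_s)^2G_s^2.
\end{equation}
This is the upper bound in \eqref{law} for $G_s\le1$. It also gives the
assertion for small $\Lambda$, because $\Lambda<1$ forces $G_s<1$.

For the lower bound, take $n=\lfloor c_1\Lambda^{1/2}\rfloor$ with $c_1$ small.
Put $\kappa=n/L$ and $k=\max(k_0,\lceil1/(\kappa\ell_s)\rceil)$. The force of
Theorem~2 then has no wavenumbers below $1/\ell_s$. Since
$\kappa\ell_s\le c_1\min(G_s,G_s^{1/3})$ and $k\le k_0+1/(\kappa\ell_s)$,
\[
\norm f_\infty\le C\nu^2\kappa^3k^2
\le2C\frac{\nu^2}{\ell_s^3}\left(k_0^2(\kappa\ell_s)^3+\kappa\ell_s\right)
\le2C(k_0^2c_1^3+c_1)f_0\le f_0.
\]
For $\Lambda\ge C_0$ we have $n\ge n_0$, and so $D_{\max}\ge cn^2\ge c'\Lambda$.

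When $G_s\ge1$, we have $G\le2\pi(L/\ell_s)^3G_s$, so the upper bound in
\eqref{law} is \eqref{CFT} without its logarithm. We include the short argument
only to complete \eqref{law}, and claim no novelty for this branch. Set $\nu=1$
and compute volumes in the enstrophy norm, as in \cite{Constantin88,Doering91}.
Let $\omega=\curl u$. Let $\zeta_1,\dots,\zeta_N\in H^1$ be zero-mean scalars,
orthonormal in $L^2$, with projection $\Pi$ and
$K=\sum\norm{\nabla\zeta_i}_2^2\ge cN^2/L^2$. The trace is
$-K-\sum_i(\mathcal B\zeta_i,\zeta_i)$, where
$\mathcal B\zeta=\nabla\omega\cdot\nabla^\perp\Delta^{-1}\zeta$.

The normalized Fourier modes $e_m$, $m\in L^{-1}\mathbb Z^2\setminus\{0\}$,
satisfy $\norm{\mathcal Be_m}_2\le\norm{\nabla\omega}_2/(2\pi L|m|)$,
$\norm{\Pi e_m}_2\le1$ and $\sum|m|^2\norm{\Pi e_m}_2^2=K$. Split the sum below
at $|m|=m_0$, and use the Schwarz inequality for $|m|>m_0$:
\[
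\Big|\sum_i(\mathcal B\zeta_i,\zeta_i)\Big|
=\Big|\sum_m(\mathcal Be_m,\Pi e_m)\Big|
\le C\norm{\nabla\omega}_2\left(Lm_0+K^{1/2}/m_0\right).
\]
With $m_0^2=K^{1/2}/L$, the trace is at most
$-K/2+CL^{2/3}\norm{\nabla\omega}_2^{4/3}$. The enstrophy equation bounds the
long-time mean of $\norm{\nabla\omega}_2^2$ by $\norm f_2^2$. Hence
$D\le1+CG^{2/3}$, which completes the proof of Theorem~3.

In a large box, \eqref{law} determines the smallest dimension correlation length
that the four parameters allow. Up to absolute factors,
\begin{equation}\label{xi}
\xi_{\min}:=\frac L{D_{\max}^{1/2}}\asymp
\begin{cases}
\ell^2/\ell_s=\nu^2/(f_0\ell_s^2),&\ell\ge\ell_s,\\[2pt]
(\ell^2\ell_s)^{1/3}=(\nu^2/f_0)^{1/3},&\ell\le\ell_s.
\end{cases}
\end{equation}
The identification of $\xi$ with $\ell$ proposed in \cite{Tran04} is thus
attainable in this class exactly when $\ell$ is comparable with $\ell_s$. If
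$\ell_s\to0$ with $f_0$ and $\nu$ fixed, the largest number of degrees of freedom
per unit area falls like $\ell_s^4$. The earlier estimate allowed it to fall
only like $\ell_s$.

The shear argument of the Introduction survives if it is applied to $w$ instead
of $u$. By \eqref{split} with $U_1=0$, the root mean square shear of $w$ over
long times is at most $C\norm U_\infty^2/\nu$. The associated viscous length is
at least $c\nu/\norm U_\infty\ge c'\ell^2/\ell_s$, in agreement with the first
line of \eqref{xi}.

\section{Conclusion}

The attractor dimension of the periodic two-dimensional Navier--Stokes equations
is at most a constant times the square of the Reynolds number of the Stokes
flow. More generally, any part of that flow may be measured by its Reynolds
stress and the rest by its shear, as in \eqref{main}. The resulting bounds are
extensive, and they are uniform in the small-scale cutoff of a broad-band force
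with bounded Stokes flow. For forcing confined to scales below $\ell_s$, with
$G_s\le1$, the largest dimension per forcing cell in a large box is of exact
order $G_s^2$.

Three limitations should be noted. The improvement requires a mean amplitude
$|U|_q$ with $q>4$, or the Lorentz norm. We do not know whether the root mean
square amplitude suffices, although the distinction disappears for forces with a
bounded number of Fourier modes. The forces that attain the bound have several
wavenumbers, so a smaller bound may hold for a single shell. Finally, the lower
bound counts unstable directions in the global attractor, and does not show that
typical trajectories are chaotic.

\end{document}
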